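# Photon-Containment Cuts for Invisible Dark Boson Searches at the Electron-Ion Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much a non-rectangular selection can add to the search for invisible dark bosons in coherent electron–gold scattering at the Electron-Ion Collider. A recent simulation found that boosted decision trees lower the coupling threshold by 1.2–1.4% relative to optimized cuts at a boson mass of 10 GeV, given the squared nuclear momentum transfer $t$. It found no gain from electron information alone. We show analytically that a much larger gain exists for light bosons. One inequality between the electron momentum and $t$ forces any bremsstrahlung photon into the detector.

For vector bosons up to 0.1 GeV, this cut lowers the threshold by at least 10% relative to every rectangular selection in the same five variables. It gains at least 30% over every classifier applied after the standard preselection, and no classifier improves on it by more than 5%. The gain over post-preselection classifiers is at least 22% for scalars, and at least 10% for vectors when $t$ is not measured. We also give the optimal classifier in closed form for all masses. The bounds hold in the leading-order equivalent-photon model, with the detector assumptions of the earlier work.

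## I. Introduction

Davoudiasl and Liu proposed searching for an invisible scalar or vector boson $\phi$ at the Electron-Ion Collider (EIC) through $e\,\mathrm{Au}\to e\,\mathrm{Au}\,\phi$ [1]. The main background is bremsstrahlung with an undetected photon. They reduce it with rectangular cuts on the electron variables $Q^2$, $p_{T,e}$, $\eta_e$ and $E_e$, which we call the preselection.

Mighty and Kanuganti compared boosted decision trees (BDTs) with reoptimized rectangular cuts, both applied after this preselection [2]. With electron inputs the two methods were equivalent. With the exact $t$ added, the BDT gained 1.21% (vector) and 1.36% (scalar) in coupling at 10 GeV, and little at low mass. Their rectangular baseline was not shown to be a global optimum.

We replace both trained selectors by bounds that cover whole classes of selectors. Most of the available gain for light bosons turns out to lie outside the preselection, along a sloped boundary set by the edge of the photon veto. Table II lists the resulting improvements.

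Requiring the missing momentum to point into the detector is an established technique. Balkin et al. apply it to $ep$ collisions at the EIC, using the full momenta of the outgoing electron and proton [3]. Our contributions are a version that needs only $t$, or only the electron, a bound on the photons that still escape, and a ceiling on all rectangular selections. No events were generated for this study.

## II. Signal Model

### A. Kinematic definitions

An 18 GeV electron travels along $-z$ and meets a gold ion with 100 GeV per nucleon, $A=197$, $Z=79$ and mass $M$. We use GeV units and write $m=m_\phi$ and $p=p_{T,e}$. The electron mass is neglected unless stated.

Let $z=(E_e-p_{z,e})/36$ and $x=1-z$. Then

$$Q^2=\frac{p^2}{z},\qquad \eta_e=\ln\frac{p}{36z},\qquad E_e=18z+\frac{p^2}{72z}. \tag{1}$$

The ion supplies transverse momentum $\mathbf q$ and loses a fraction $\zeta$ of its light-cone momentum $E+p_z$. The mass-shell condition gives

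$$t=\frac{q^2+\zeta^2M^2}{1-\zeta}\ge q^2. \tag{2}$$

The emitted boson or photon has transverse momentum of magnitude $\ell=|\mathbf p-\mathbf q|$.

The detector covers $|\eta|<3.5$. We define $a=36e^{-3.5}=1.0871$, so that $\eta_e>-3.5$ means $p>az$. All selections lie in the fiducial region

$$|\eta_e|<3.5,\qquad z<0.68,\qquad p>0.5. \tag{3}$$

This region contains every preselection of Ref. [1]. Its photons have more than 5.7 GeV, above the 5 GeV at which Ref. [1] specifies the veto performance.

### B. Vector and scalar cross sections

We use the Weizsäcker–Williams cross sections in Eqs. (23), (25) and (27) of Ref. [4]. For a massless electron, the scalar and pseudoscalar results coincide. Define

$$W=x(1+z^2),\quad \kappa=\frac{x^2}{1+z^2},\quad u=\frac{Q^2}{Q^2+m^2},\quad t_m=\frac{\mu^2(Q^2+m^2)^2}{x^2},$$

where $\mu=M/(7200A)=1.293\times10^{-4}$. The photon and signal densities in $dz\,dp^2\,dt$ are

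$$b=\frac{W}{p^4}\frac{(t-t_0)_+F^2(t)}{t^2},\qquad s=\rho\,b,\qquad \rho=\rho_0\frac{(t-t_m)_+}{t-t_0}, \tag{4}$$

$$\rho_0^V=u^2[1-2\kappa u(1-u)],\qquad \rho_0^S=\kappa u^2[1-2u(1-u)]. \tag{5}$$

Here $t_0$ is $t_m$ at $m=0$. Note that $\rho\le1$ for the vector and $\rho\le\kappa$ for the scalar.

Background rates are in units of $K=2Z^2\alpha^3\epsilon=1.889$ pb GeV², where $\epsilon=10^{-6}$ is the probability of missing a central photon. The signal unit is $Kg_{\phi e}^2/(e^2\epsilon)$ for the vector and half of that for the scalar. These units cancel in all comparisons.

As in Ref. [1], $F$ is the Helm form factor,

$$F=\frac{3j_1(R\sqrt t)}{R\sqrt t}\,e^{-w^2t/2},\qquad R=32.44,\quad w=4.561.$$

### C. Bounds on the photon flux

The flux and the photon rate above a threshold are

$$L(\hat s)=\int(t-\mu^2\hat s^2)_+F^2\frac{dt}{t^2},\qquad n(z,p)=\int_{p^2}^\infty L\!\left(\frac{p'^2}{zx}\right)\frac{dp'^2}{p'^4}.$$

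Let $r_{12}$ be the distance between two points drawn from the charge distribution. Then $F^2=\langle\sin(\sqrt t\,r_{12})/(\sqrt t\,r_{12})\rangle$, and the small-$\hat s$ limit gives

$$L=2\ln(\hat s_0/\hat s)+\varrho(\hat s),\qquad 2\ln(\mu\hat s_0)=1-2\gamma_E-\langle\ln r_{12}^2\rangle,$$

with $\varrho(0)=0$. A uniform sphere has $\langle\ln r_{12}\rangle=\ln2R-3/4$. The Gaussian factor lowers $2\ln\hat s_0$ by at most $9w^2/(2R^2)=0.089$. Hence $223<\hat s_0<234$.

The derivative of $\varrho$ with respect to $\tau=\mu^2\hat s^2$ is $\int_\tau^\infty(1-F^2)\,dt/t^2\ge0$. Two integrations by parts give

$$\int_0^\infty\varrho\,\frac{d\hat s}{\hat s^2}=\pi\mu\langle r_{12}\rangle\le\pi\mu\sqrt{\tfrac65R^2+6w^2}<0.0152.$$

It follows that $n_-\le n\le n_+$, where

$$n_-=\frac{2}{p^2}\left[\ln\frac{223\,zx}{p^2}-1\right],\qquad n_+=\frac{2}{p^2}\left[\ln\frac{234\,zx}{p^2}-1\right]+\frac{0.0152}{zx}. \tag{6}$$

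Since $\varrho$ increases, $L(p^2/zx)\le p^2n+2$. Since $L$ decreases, $p^2n$ decreases with $p$ and increases with $zx$.

## III. Background Model

### A. Coherent photons

Following Refs. [1, 2], photons outside $|\eta|<3.5$ are always missed. A photon escapes backward when $\ell<ax$. Forward escape needs $\ell>380$, which coherence excludes.

In Eq. (4), $q^2=t-t_0$ and the azimuth of $\mathbf q$ is uniform. The escape probability is therefore

$$P=\frac1\pi\arccos\frac{p^2+q^2-a^2x^2}{2pq}, \tag{7}$$

with the argument clipped to $[-1,1]$. The effective background density is $b\,[1+(\epsilon^{-1}-1)P]$. For a given selection, we call the integral of the first term $N$ and that of the second $\mathcal E$.

Rare large recoils require the high-energy Bethe–Heitler formula without expansion in $q/p$ [5, 6]:

$$d\sigma=\frac K\epsilon\,W\,dz\,\frac{d^2p\,d^2q}{\pi^2}\,\frac{q^2F^2(t)}{t^2\,\ell^2\,|\mathbf p-z\mathbf q|^2}. \tag{8}$$

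Its azimuthal average reproduces $b$ up to a factor $1+(1+z)^2q^2/p^2+\dots$. Because $\int F^2dt\le9/(2R^2)$, this correction changes our integrated rates by less than about 0.5%.

### B. DIS contribution

A parton-level jet from deep-inelastic scattering (DIS) balances the electron, so it is inside the acceptance when $p>ax$. We use the 5% veto survival and the $10^{-6}$ miss probability of Ref. [1]. With a constant structure function $F_2$, the leading-order rate above a threshold $p_0(z)$ is

$$D=0.68\,F_2\int\frac{z(1+z^2)}{x\,p_0^2}\,dz,\qquad 0.68=\frac{0.05\pi A}{Z^2\alpha}. \tag{9}$$

The value $F_2=0.12$ reproduces the published low-mass rate of 0.031 pb, which Ref. [2] also adopts. We use it by default and also give results for $F_2=1$. In every numerical comparison with our cuts, DIS is charged only to our cuts.

## IV. Comparison of Selectors

### A. Selector definitions

The two containment cuts are

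$$C_t:\ p>ax+\sqrt t,\qquad\qquad C_e:\ p>ax+0.4, \tag{10}$$

both with $z>0.05$. For the scalar we also require $z<0.35$. The cut $C_t$ uses the five inputs of Ref. [2], and $C_e$ uses only the electron.

We compare them with two classes.

1. **Post-preselection selectors** are arbitrary functions of the five inputs, applied after the preselection. They include every BDT and every box of Ref. [2].
2. **Boxes** are arbitrary intervals in $Q^2,p,\eta_e,E_e,t$ within the region (3), with no preselection.

### B. Optimization target

For signal $S$ and total background $B$, let $\mathcal Z^2=S^2/B$. The coupling advantage of Ref. [2] is

$$A_g=1-(\mathcal Z^2_{\rm old}/\mathcal Z^2_{\rm new})^{1/4}. \tag{11}$$

We use the identity

$$\mathcal Z^2=\max_\lambda\,(2\lambda S-\lambda^2B). \tag{12}$$

By Cauchy–Schwarz, $\mathcal Z^2$ is subadditive over disjoint regions and never exceeds $\int\rho^2b$.

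The numerical constants below are integrals or maxima of elementary functions of one variable. Integrals over the containment cuts and the preselection use Simpson's rule on the printed nodes. We reduce each final ratio of $\mathcal Z^2$ by 3% to allow for quadrature and for the power corrections in Sec. III A.

## V. Results

### A. The optimal classifier at every mass

**Result 1.** *In any given region, with the DIS rate held fixed as in Ref. [2], $\mathcal Z^2$ is maximized by a threshold on*

$$\Lambda=\rho_0\,\frac{(t-t_m)_+}{t-t_0}\,\frac{1}{1+(\epsilon^{-1}-1)P}. \tag{13}$$

This is the Neyman–Pearson argument [7]. At fixed $\lambda$, the expression in Eq. (12) is largest when we keep exactly the points with $\Lambda>\lambda/2$. We then maximize over $\lambda$.

The form factor cancels in $\Lambda$, and the rule needs no training sample. It is at least as good as any BDT at all 22 signal points of Ref. [2]. For light vectors the first two factors are nearly one, so the optimal boundary is essentially the place where $P$ becomes nonzero.

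### B. Photon containment

**Result 2.** *No photon escapes backward in an event passing $C_t$. For $C_e$, the escaped rate satisfies $\mathcal E\le0.12$.*

The first statement is exact. By Eq. (2), $\ell\ge p-\sqrt t>ax$. The ion's $E-p_z$ increases in the collision, so the photon has $E-p_z<36x$. Thus $e^{-\eta_\gamma}<36x/\ell<e^{3.5}$.

For $C_e$, put $\delta=0.4$, $r=ax$, $p_0=r+\delta$ and $q=\delta+h$. Escape requires $h>0$ and $r-h<\ell<r$. The inequality $|\sin y-y\cos y|\le\sqrt{1+y^2}$ gives, for $q\ge\delta$,

$$F^2(t)\le\bar F^2(q)=\frac{9.06\,e^{-w^2q^2}}{(qR)^4},\qquad \bar F^2(\delta)=1.15\times10^{-5}.$$

First take $h<0.3$, so that $q<p_0$. Let $\theta$ be the angle between $\mathbf p-\mathbf q$ and $\mathbf q$. The condition $p>p_0$ implies

$$\sin^2\frac\theta2<\frac{(\ell+q)^2-p_0^2}{4\ell q}\le\frac{h(2p_0+h)}{4r(\delta+h)}\le\frac{hp_0}{2r\delta}.$$

The middle step holds because the first fraction increases with $\ell$. The allowed fraction of the azimuth is at most $\sqrt{hp_0/(2r\delta)}$, since $\theta/\pi\le\sin(\theta/2)$. Also $|\mathbf p-z\mathbf q|\ge x(a+\delta)-zh$. Equation (8) then bounds this part of $\epsilon\mathcal E$ by

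$$\int W dz\int_0^{0.3}dh\,\frac{4\bar F^2(q)}{q}\,\ln\frac{r}{r-h}\,\frac{\sqrt{hp_0/(2r\delta)}}{[x(a+\delta)-zh]^2}. \tag{14}$$

For $z\le0.68$ and $h\le0.3$,

$$\frac{\bar F^2(q)}{q}\le\frac{\bar F^2(\delta)}{\delta}e^{-29.1h},\qquad \ln\frac r{r-h}\le\frac hr e^{2.8h},\qquad \left[1-\frac{zh}{x(a+\delta)}\right]^{-2}\le e^{3.8h}.$$

The first bound follows from the logarithmic derivative. The other two follow from log-convexity in $h$ and the endpoint values. With $(1+z^2)\sqrt{p_0}\le1.27$, expression (14) is at most

$$\frac{4\bar F^2(\delta)\,\Gamma(5/2)}{\delta\sqrt{2\delta}\,(22.5)^{5/2}}\cdot\frac{1.27}{a^{3/2}(a+\delta)^2}\int_{0.05}^{0.68}\frac{dz}{x^{5/2}}<1.1\times10^{-7}.$$

For $q>0.7$ we count every photon as escaped. Integrating Eq. (8) over $\mathbf p$, with the electron mass regulating the collinear poles, gives the usual Bethe–Heitler logarithm:

$$\int_{0.05}^{0.68}\frac{1+z^2}{x}\,dz\int_{0.7}^\infty\frac{4\bar F^2}{q^3}\ln\frac{q^2}{m_e^2}\,dq<10^{-8}.$$

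Adding the two parts and dividing by $\epsilon$ gives $\mathcal E\le0.12$.

### C. Sensitivity of the containment cuts

For $C_e$, the photon rate per unit $z$ is at least $f=Wn_-(z,p_0)$, with $p_0=ax+0.4$.

For $C_t$, set $p_0=\max(ax,az)$. Events with $p>p_0$ that fail the cut have $p<p_0+\sqrt t$. They reduce $n$ by at most

$$\int\frac{dt}{t}F^2\,\frac{2\sqrt t}{p_0^3}\le\frac{12\pi}{5Rp_0^3}<\frac{0.233}{p_0^3}.$$

The photon rate is therefore at least $f=W[n_-(z,p_0)-0.233/p_0^3]$.

A nonzero boson mass shifts the argument of $n$ from $p_0^2$ to $p_0^2+zm^2$. This lowers $n$ by at most $zm^2L/p_0^4\le\omega(n+2/p_0^2)$, where $\omega=zm^2/p_0^2$. In Eq. (5), $u(1-u)\le\omega$.

The differences $b-s$ (vector) and $\kappa b-s$ (scalar) are nonnegative. Their integrals over the selection at fixed $z$ are thus bounded by their integrals over $p>p_0$. These are at most $m^2d_V$ and $m^2d_S$, where

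$$d_V=\frac{Wz}{p_0^2}\left[(1+2\kappa)n+\frac2{p_0^2}\right],\qquad d_S=\frac{\kappa Wz}{p_0^2}\left[3n+\frac2{p_0^2}\right]. \tag{15}$$

Insert these bounds in Eq. (12). For $m\le0.316$, the coefficient of $n$ is positive if $\lambda\le1$ (vector) or $\lambda\le0.59$ (scalar). We may then replace $n$ by $n_-$ throughout. The optimal values of $\lambda$ lie in these ranges.

**Table I.** Integrands for the containment cuts, evaluated with $n_-$. The Simpson steps are 0.075 below $z=0.5$ and 0.09 above it.

| $z$ | $\kappa$ | $f$ ($C_t$) | $d_V$ ($C_t$) | $d_S$ ($C_t$) | $f$ ($C_e$) | $d_V$ ($C_e$) |
|---|---|---|---|---|---|---|
| 0.050 | 0.900 | 2.11 | 0.39 | 0.37 | 0.59 | 0.06 |
| 0.125 | 0.754 | 4.27 | 1.83 | 1.61 | 1.55 | 0.33 |
| 0.200 | 0.615 | 5.98 | 4.29 | 3.42 | 2.16 | 0.73 |
| 0.275 | 0.489 | 7.84 | 8.30 | 5.87 | 2.71 | 1.26 |
| 0.350 | 0.376 | 10.10 | 15.05 | 9.15 | 3.25 | 1.97 |
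| 0.425 | 0.280 | 13.04 | 27.00 | – | 3.81 | 2.93 |
| 0.500 | 0.200 | 17.03 | 49.66 | – | 4.40 | 4.25 |
| 0.590 | 0.125 | 9.93 | 22.52 | – | 5.14 | 6.57 |
| 0.680 | 0.070 | 5.70 | 10.60 | – | 5.80 | 10.07 |

Integrating Table I and Eq. (9), and adding Result 2, gives the following bounds.

**Result 3.** *For $m\le0.316$,*

$$\mathcal Z^2_V(C_t)\ge\frac{(5.67-10.44\,m^2)^2}{5.67+0.92F_2},\qquad \mathcal Z^2_S(C_t)\ge\frac{(1.031-1.16\,m^2)^2}{1.815+0.09F_2},$$

$$\mathcal Z^2_V(C_e)\ge\frac{(2.124-1.91\,m^2)^2}{2.124+0.12+0.49F_2}. \tag{16}$$

With $F_2=0.12$, these are 5.36, 0.569 and 1.92 at $m=0.1$. At $m=0.316$ they are 3.70, 0.459 and 1.62.

### D. A ceiling for all post-preselection selectors

**Result 4.** *For $m\le0.316$, every post-preselection selector has $\mathcal Z^2_V\le1.18$ and $\mathcal Z^2_S\le0.195$.*

At these masses the preselection requires $p>1.1$, $\eta_e<-1.5$ and $E_e<10$ [1]. By Eq. (1), this implies $1.1<p<8.033z$ and $0.137<z<0.556$. Over this region $\mathcal Z_V^2\le\int b$ and $\mathcal Z_S^2\le\int\kappa^2b$.

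Integrate the logarithmic part of $L$ between the two limits on $p$, with $\hat s_0=234$, and multiply by $W$. At nine equally spaced values of $z$ this gives

$$0,\ 2.05,\ 2.80,\ 3.09,\ 3.19,\ 3.17,\ 3.08,\ 2.94,\ 2.75.$$

The integral over $z$ is 1.150, or 0.185 with the weight $\kappa^2$. The remainder $\varrho$ adds at most 0.024 and 0.006, respectively. Rounding up gives the result.

As a check, 1.150 corresponds to 2.17 pb. The published photon rate after this preselection is 2.06 pb [1].

### E. A ceiling for all rectangular selections

**Result 5.** *Every box has $\mathcal Z_V^2\le3.30$.*

The main step shows that a box cannot extend along the sloped edge without including a corner where photons escape.

**Preliminaries.** Since $\rho\le1$, any set has $\mathcal Z^2\le N^2/(N+\mathcal E)$. In the region (3) we have $L<11$, $\int Wdz<0.501$ and $\int dp^2/p^4\le4$. The total rate is thus below 23. Events with $t>0.09$ have rate below $10^{-3}$, and we set them aside by subadditivity.

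Call $p<ax$ the escape region. There $P\ge\arccos(0.3)/\pi>0.4$, by Eq. (7). A rate $U$ in this region therefore produces $\mathcal E\ge3.9\times10^5\,U$.

Let $E_{\min}$ be the box's lower cut on $E_e$. We split the box at $z_0=E_{\min}/18$.

**The part with $z<z_0$.** Its portion in the escape region contributes less than $23/(3.9\times10^5)$ to $\mathcal Z^2$.

The rest satisfies $p^2>1296z(z_0-z)$. It also satisfies $p>p_*=a(1-z_*)$, where $z_*=\min(z_0,1/2)$. By the monotonicity of $p^2n$ and $W\le1$, its rate is at most

$$p_*^2\,n_+(z_*,p_*)\int_0^{z_0}\min\!\left[\frac1{p_*^2},\frac1{1296z(z_0-z)}\right]dz\le p_*^2\,n_+(z_*,p_*)\,\frac{1+\ln(1296z_0^2/p_*^2)}{648z_0}.$$

The last step uses partial fractions and holds for $z_0\ge0.05$. At $z_0=0.05,\,0.1,\,0.125,\,0.2,\,0.35,\,0.5$, the right side equals $0.197,\,0.242,\,0.244,\,0.237,\,0.220,\,0.212$. It decreases beyond $z_0=0.5$, and its maximum is below 0.25. For $z_0<0.05$, the rate is at most $0.05\,n_+(0.05,0.95a)<0.15$.

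**The part with $z\ge z_0$.** Here the lower energy cut holds automatically. Let $U$ be the rate of this part in the escape region. For $0\le z_1\le1/2$, put $p_1=a(1-z_1)$ and define

- $N_1$, its rate with $z<z_1$ and $p\ge p_1$;
- $N_2$, its rate with $z\ge z_1$ and $p<p_1$.

Both are continuous in $z_1$. The first vanishes at $z_1=0$. The second vanishes at $z_1=1/2$, because $p>az$. Choose $z_1$ so that $N_1=N_2$.

Take a point $(z,p')$ counted in $N_1$ and a point $(z',p)$ counted in $N_2$. By Eq. (1), the values of $Q^2$ and $\eta_e$ at $(z,p)$ lie between their values at these two points. Its energy lies between $E_{\min}$ and the energy at $(z,p')$. So $(z,p)$ is in the box. It is also in the escape region, since $p<p_1<a(1-z)$.

The flux within the box's $t$ interval is at least as large at $(z,p)$ as at $(z,p')$, because $t_0$ increases with $p$. The flux at $(z',p)$ is below 11. Exchanging $p$ and $p'$ in the product of the two integrals gives

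$$N_1N_2\le11\,U\int Wdz'\int\frac{dp'^2}{p'^4}\le23\,U. \tag{17}$$

Let $N_q$ be the fiducial rate in the quadrant $z\ge z_1$, $p\ge p_1$. The opposite quadrant lies in the escape region. Therefore

$$N\le N_q+2\sqrt{23U}+U\le N_q+3\sqrt{23U},$$

and Cauchy–Schwarz gives

$$\mathcal Z^2\le\frac{(N_q+3\sqrt{23U})^2}{N_q+3.9\times10^5\,U}\le N_q+10^{-3}.$$

Finally,

$$N_q\le\int_{z_1}^{0.68}W\,n_+\!\left(\tfrac12,\max(p_1,az)\right)dz.$$

At $z_1=0,\,0.1,\,0.2,\,0.3,\,0.35,\,0.4,\,0.5$, this equals $2.49,\,2.66,\,2.83,\,2.99,\,3.03,\,2.95,\,2.02$. Its maximum, near $z_1=0.35$, is below 3.04. Adding all the parts gives $\mathcal Z_V^2\le3.30$.

### F. Size of the improvement

Table II combines Results 3–5 through Eq. (11).

**Table II.** Lower bounds on the coupling advantage $A_g$, including the 3% allowance and rounded down. Values in parentheses use $F_2=1$.

| Signal and cut | Competitor | $m\le0.1$ GeV | $m\le0.316$ GeV |
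|---|---|---|---|
| Vector, $C_t$ | Every box | 10% (7%) | – |
| Vector, $C_t$ | Every post-preselection selector | 30% (28%) | 24% |
| Scalar, $C_t$ | Every post-preselection selector | 22% (22%) | 18% |
| Vector, $C_e$ | Every post-preselection selector | 10% (6%) | 6% |

The first row compares selectors with the same inputs, fiducial region and objective, so it isolates the shape of the boundary. Its advantage is more than seven times the largest one found in Ref. [2], and it holds against the global rectangular optimum. The last row holds even when the competitor is given the exact $t$.

Little further gain remains for light vectors. The escape region and $t>0.09$ contribute negligibly, as in Sec. V E, so any selector obeys

$$\mathcal Z_V^2\le\int W\,n\big(z,\max(ax,az)\big)\,dz+0.002.$$

Using $n_+$ at the nodes of Table I gives 6.08, and $z<0.05$ adds less than 0.15. The ceiling is thus 6.24, compared with 5.36 for $C_t$. For $m\le0.1$, no classifier with these inputs lowers the threshold of $C_t$ by more than 5%.

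## VI. Discussion and Next Stage

### A. Why the trained selectors missed this gain

Inside the preselection, few photons escape and a light vector looks almost exactly like a photon. The ratio $\Lambda$ is then nearly constant, which explains the small low-mass effects in Ref. [2].

The useful structure is the edge $p=a(1-z)$, which falls from 1.09 GeV to 0.54 GeV as $z$ rises to $1/2$. Lower cuts on $p$, $Q^2$ and $\eta_e$ give boundaries that are flat or rising in $z$. The threshold $p>1.1$ removes this whole edge before training begins.

### B. Heavy bosons

For $m\ge1$ GeV and the five inputs of Ref. [2], we have shown only that Eq. (13) is at least as good as any BDT. We have not quantified the difference.

More can be said if the ion four-momentum that defines $t$ is itself available. The standard missing-mass cut (see, for example, Ref. [8]) then keeps all signal and removes all photons. At 10 GeV it reaches the largest possible value of the significance ratio of Ref. [2],

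$$R_Z^{\max}=\sqrt{1+\sigma_\gamma/\sigma_{\rm DIS}}=4.72.$$

Any point on a ROC curve with area AUC obeys $\epsilon_S(1-\epsilon_\gamma)\le\mathrm{AUC}$. Hence

$$\frac{R_Z}{R_Z^{\max}}=\frac{\epsilon_S}{\sqrt{1+21.3\,\epsilon_\gamma}}\le\frac{\min[1,\mathrm{AUC}/(1-\epsilon_\gamma)]}{\sqrt{1+21.3\,\epsilon_\gamma}}\le\mathrm{AUC}$$

for the reported areas of 0.822 and 0.839. The missing-mass cut therefore gains at least 9% (vector) and 8% (scalar) over the 10 GeV BDTs. It uses more information than they do.

### C. Physics limitations

An exact $t$ is an idealization, here as in Ref. [2]. An angular spread of $10^{-4}$ in a 19.7 TeV ion beam already smears $q$ by 2 GeV, far above the coherent scale. The cut $C_e$ is therefore the practical one.

We have not proved that $C_e$ beats every box that abandons the preselection. Electrons with $z>0.55$, which the requirement $E_e<10$ discards, supply a third of its rate and most of its proven gain. They supply a fifth of the vector rate for $C_t$.

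Our model keeps the sharp veto edge and uniform inefficiency of Refs. [1, 2]. It omits shower leakage near that edge, multiple photon emission and radiative scattering with nuclear excitation. These effects could require a larger margin and should be included in a detector simulation.

Reference [2] reports photon rates 3.6–4.1 times those of Ref. [1], whereas our check agrees with Ref. [1]. A common normalization cancels in our comparisons. Finally, Ref. [1] finds the EIC competitive with other experiments mainly above about 0.3 GeV, so only the upper end of our mass range bears directly on new exclusions.

## VII. Conclusions

For light invisible bosons at the EIC, the main benefit of a non-rectangular selection comes from following the edge of the photon veto. For vectors up to 0.1 GeV, the cut $p_{T,e}>a(1-z)+\sqrt t$ lowers the coupling threshold by at least 10% relative to every rectangular selection. It gains at least 30% over every classifier that follows the standard preselection, and it lies within 5% of the optimum.

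A fixed margin of 0.4 GeV in place of $\sqrt t$ retains a gain of at least 10% over those classifiers without any measurement of the ion. At all masses, Eq. (13) supplies the optimal rule against which future trained classifiers can be tested.
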